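\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\pp}{\mathsf{P}}
\newcommand{\dd}{\mathsf{D}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
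\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\so}{\stackrel{S}{\longrightarrow}}

\title{A short proof of the dualities of martingale transport\\ on the Skorokhod space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo, Tan and Touzi proved that the martingale optimal transport problem on c\`adl\`ag paths has the same value as three dual problems. We obtain the three dualities from a single short argument, based on the Hahn--Banach theorem and one pathwise convexity identity. It uses neither dynamic programming nor a discretized market. It also gives more: the pathwise duality holds without uniform continuity of the payoff, and bounded strategies with a bounded number of trades suffice.

\vspace{2mm}
\noindent{\bf Key words.} {\it Martingale transport, $S$-topology, robust superhedging}

\vspace{2mm}
\noindent{\bf AMS subject classification.} 60G44, 60B05, 91G20
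\end{abstract}

\section{Introduction}

The \textit{martingale optimal transport problem} asks for the largest expectation $\pp(\bmu)$ of a payoff $\xi$ among all martingale laws with prescribed marginals $\bmu=(\mu_t)_{t\in\T}$. In finance, the marginals come from the prices of Vanilla options, and duality identifies $\pp(\bmu)$ with the cost of the cheapest portfolio that dominates $\xi$. The subject goes back to Hobson \cite{Hobson}. It was formulated as a transport problem by Beiglb\"ock, Henry-Labord\`ere \& Penkner \cite{BHLP} in discrete time and by Galichon, Henry-Labord\`ere \& Touzi \cite{GHLT} in continuous time.

We are concerned with c\`adl\`ag paths. For finitely many marginals, Guo, Tan \& Touzi \cite{GTT} showed that $\pp(\bmu)$ equals a Lagrangian value $\dd_1(\bmu)$, a supermartingale value $\dd_2(\bmu)$ and a pathwise superhedging value $\dd_3(\bmu)$. Each equality has its own proof. The first combines tightness in the $S$-topology of Jakubowski \cite{Jak} with the Fenchel--Moreau theorem. The second needs a measurable dynamic programming principle. The third follows Dolinsky \& Soner \cite{DS,DS2}, see also Hou \& Ob\l\'oj \cite{HO}: the market is approximated by countable ones, the constrained duality of F\"ollmer \& Kramkov \cite{FK} is applied there, and the hedges are lifted back. This last step requires a uniformly continuous payoff.

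Later work replaced discretization by functional analysis. Bartl, Kupper, Pr\"omel \& Tangpi \cite{BKPT} treat $\sigma$-compact sets of continuous paths. Cheridito, Kiiski, Pr\"omel \& Soner \cite{CKPS} treat semicontinuous payoffs on the Skorokhod space, by superhedging the complements of $S$-compact sets with upcrossing strategies in the spirit of Vovk \cite{Vovk}. This uses infinitely many strategies at once, so their gains are lower limits of integrals, and not the finite variation integrals of $\dd_3$. They also assume a moment of order $q>1$ and $S$-continuous static positions, which excludes Vanilla options with intermediate maturities.

Our contribution is a direct proof of all three dualities. Let $\pi(\xi)$ be the cost of superhedging $\xi$ with Vanilla options and boundedly many trades. The dual values lie between $\pp(\bmu)$ and $\pi(\xi)$, so it is enough to show that $\pi(\xi)\le\pp(\bmu)$. The Hahn--Banach theorem gives a linear pricing rule, which is a probability measure on the Stone--\v Cech compactification of the path space. Large oscillations are cheap to hedge, so almost every point of the compactification is described by a sequence of paths with uniformly bounded oscillations. This sequence has an $S$-limit, and the law of the limit, after a small time change, is the required transport plan. The oscillation bounds at different scales are combined by the countable additivity of the measure. No portfolio has to combine them, which is why finitely many trades suffice.

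The scheme of applying Hahn--Banach, passing to the Stone--\v Cech compactification and regularizing the extended canonical process is due to Denis \& Martini \cite{DM}, who used it for continuous paths with bounded volatility. See also Acciaio, Beiglb\"ock, Penkner \& Schachermayer \cite{ABPS} in discrete time. We compactify the path space as a \emph{discrete} set, so that the payoff, the coordinates and the oscillation counts all extend, whatever their regularity. The idea of hedging oscillations comes from \cite{Vovk,CKPS}, the time change comes from \cite{GTT}, and our selection lemma is a form of the compactness criterion of \cite{Jak}. We prove everything that the dualities need, apart from textbook results.

Section 2 recalls the primal and dual problems. Section 3 states the results, for finitely and then infinitely many marginals, and Section 4 proves them. Statement numbers in \cite{GTT} refer to its arXiv version.

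\section{Martingale optimal transport}

Let $\Om$ be the set of c\`adl\`ag paths $\om:[0,1]\to\R^d$, and let $\|\om\|:=\sup_t|\om_t|$. We write $X$ for the canonical process, $\F=(\Fc_t)$ for its natural filtration, and $\F^+=(\Fc_{t+})$ for the right-continuous version, with $\Fc_{1+}:=\Fc_1$. Let $\Mc$ be the set of laws on $(\Om,\Fc_1)$ under which $X$ is a martingale.

\subsection{Peacocks and transport plans}

Fix a set $\T\subseteq[0,1]$ with $1\in\T$ and a \textit{c\`adl\`ag peacock} $\bmu=(\mu_t)_{t\in\T}$. This is a family of probability measures on $\R^d$ with finite first moments, increasing in convex order and weakly c\`adl\`ag in $t$. Throughout, the payoff $\xi:\Om\to\R$ is measurable and bounded from above. The transport plans and the primal value are
\[
\Mc(\bmu):=\big\{\Pb\in\Mc:\ \Pb\circ X_t^{-1}=\mu_t\text{ for all }t\in\T\big\},
\qquad
\pp(\bmu):=\sup_{\Pb\in\Mc(\bmu)}\E^{\Pb}[\xi].
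\]

\subsection{Dual problems}

Let $\Lambda^{\T}$ be the set of families $\bl=(\lambda_t)_{t\in I}$, where $I\subseteq\T$ is finite and each $\lambda_t:\R^d\to\R$ is continuous with at most linear growth. Put $\bl(\om):=\sum_{t\in I}\lambda_t(\om_t)$ and $\bmu(\bl):=\sum_{t\in I}\mu_t(\lambda_t)$. The following three problems are those of \cite{GTT}.

\paragraph{First dual problem} Only the marginal constraints are dualized:
\[
\dd_1(\bmu):=\inf_{\bl\in\Lambda^{\T}}\Big\{\bmu(\bl)+\sup_{\Pb\in\Mc}\E^{\Pb}\big[\xi-\bl(X)\big]\Big\}.
\]

\paragraph{Second dual problem} Let $\Om_+$ be the set of $\R^d_+$-valued paths that start at $(1,\dots,1)$, and let $\Mc_+:=\{\Pb\in\Mc:\Pb[\Om_+]=1\}$. This problem and the next are considered when
\begin{equation}\label{eq:pos}
0\in\T,\qquad \mu_0=\delta_{(1,\dots,1)},\qquad \mu_1(\R^d_+)=1.
\end{equation}
Let $\Sc_0$ be the set of processes $S$ with $S_0=0$ that are adapted to the universal completion of $\F$ and are supermartingales under every $\Pb\in\Mc_+$. Then
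\[
\dd_2(\bmu):=\inf\big\{\bmu(\bl):\ \bl\in\Lambda^{\T},\ S\in\Sc_0,\ \bl(X)+S_1\ge\xi\text{ on }\Om_+\big\}.
\]

\paragraph{Third dual problem} For a left-continuous process $H$ of bounded variation, set
\[
(H\cdot X)_t:=H_t\cdot X_t-H_0\cdot X_0-\int_{[0,t)}X_u\cdot dH_u .
\]
Let $\Ac$ be the set of such processes on $\Om_+$ that are $\F$-adapted and for which $H\cdot X$ is a supermartingale under every $\Pb\in\Mc_+$. Then
\[
\dd_3(\bmu):=\inf\big\{\bmu(\bl):\ \bl\in\Lambda^{\T},\ H\in\Ac,\ \bl(X)+(H\cdot X)_1\ge\xi\text{ on }\Om_+\big\}.
\]

\paragraph{Elementary superhedging} We call $H$ \textit{elementary} if it is a finite sum of processes $h\ind_{(\sigma,\tau]}$, where $\sigma\le\tau\le1$ are $\F^+$-stopping times and $h$ is bounded, $\R^d$-valued and $\Fc_{\sigma+}$-measurable. The integral of one such term is $h\cdot(X_{\tau\wedge t}-X_{\sigma\wedge t})$. For any function $F:\Om\to\R$, measurable or not, define
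\[
\pi(F):=\inf\big\{\bmu(\bl):\ \bl\in\Lambda^{\T},\ H\text{ elementary},\ \bl(X)+(H\cdot X)_1\ge F\text{ on }\Om\big\}.
\]
The portfolios form a vector space containing the constants. Hence $\pi$ is monotone, it is subadditive on $\{\pi<+\infty\}$, and $\pi(aF+b)=a\pi(F)+b$ for $a>0$ and $b\in\R$. Also $\pi(F)\le\sup F$.

\begin{Lemma}\label{lem:weak}
We have $\pp(\bmu)\le\dd_1(\bmu)\le\pi(\xi)$. Under \eqref{eq:pos}, we also have $\pp(\bmu)\le\dd_k(\bmu)\le\pi(\xi)$ for $k=2,3$.
\end{Lemma}

\begin{proof}
Let $H$ be elementary. It is left-continuous and of bounded variation. Both $H$ and $H\cdot X$ are $\F$-adapted, because $h\ind_{\{\sigma<t\}}$, $\sigma\wedge t$ and $\tau\wedge t$ are $\Fc_t$-measurable. Under $\Pb\in\Mc$, the right-continuous process $X$ is an $\F^+$-martingale, so $H\cdot X$ is a martingale by optional sampling. Thus $H\in\Ac$ and $H\cdot X\in\Sc_0$, and $\bl(X)+(H\cdot X)_1\ge\xi$ implies $\E^{\Pb}[\xi-\bl(X)]\le0$ for all $\Pb\in\Mc$. This gives the upper bounds.

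The lower bounds follow by taking expectations under $\Pb\in\Mc(\bmu)$. For $k=2,3$, note that $\Pb\in\Mc_+$ by \eqref{eq:pos}, since $X$ is right-continuous and $X_t=\E^{\Pb}[X_1|\Fc_t]$.
\end{proof}

\section{Main results}

\subsection{Preliminaries}

For $v\in\Om$ of bounded variation, $dv$ is the vector measure on $[0,1]$ with $dv([0,t])=v_t$.

\begin{Definition}[Jakubowski \cite{Jak}]\label{def:S}
We write $\om^n\so\om^0$ if, for every $\delta>0$, there are paths $v^n\in\Om$ of bounded variation such that $\|\om^n-v^n\|\le\delta$ for all $n\ge0$ and $\int g\cdot dv^n\to\int g\cdot dv^0$ for all continuous $g:[0,1]\to\R^d$.
\end{Definition}

The hypotheses of \cite{GTT} are stated for $S^*$-convergence, which is convergence in the topology generated by $\so$. Since $S$-convergence implies $S^*$-convergence, their semicontinuity hypotheses imply ours.

\subsection{Finitely-many marginal constraints}

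Let $\T=\{0=t_0<\dots<t_m=1\}$. For $0<\eps\le\frac12\min_i(t_i-t_{i-1})$, let $f_\eps:[0,1]\to[0,1]$ be the continuous map that equals $t_{i-1}$ on $[t_{i-1},t_{i-1}+\eps]$ and then increases linearly to $f_\eps(t_i)=t_i$, for $i=1,\dots,m$. Put
\[
W(\om):=1+\sum_{i=0}^m|\om_{t_i}|+\int_0^1|\om_t|\,dt .
\]

\begin{Assumption}\label{ass:usc}
If $\om^n\so\om$ and $\om^n_{t_i}\to\om_{t_i}$ for $i=0,\dots,m-1$, then $\limsup_n\xi(\om^n)\le\xi(\om)$.
\end{Assumption}

\begin{Assumption}\label{ass:shift}
There are numbers $\alpha(\eps)\ge0$, tending to $0$ with $\eps$, such that $\xi(\om)\le\xi(\om\circ f_\eps)+\alpha(\eps)W(\om)$ for all $\om\in\Om$ and all small $\eps$.
\end{Assumption}

\begin{Theorem}\label{th:finite}
Let $\xi$ be bounded from above and satisfy Assumptions \ref{ass:usc} and \ref{ass:shift}.

\noindent{\rm(i)} We have $\pp(\bmu)=\dd_1(\bmu)=\pi(\xi)$.

\noindent{\rm(ii)} Under \eqref{eq:pos}, we also have $\pp(\bmu)=\dd_2(\bmu)=\dd_3(\bmu)$.
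\end{Theorem}

\begin{Remark}
(i) Assumptions \ref{ass:usc} and \ref{ass:shift} follow from Assumptions 3.9 and 3.10\,(1) of \cite{GTT}. Theorem \ref{th:finite} therefore contains Theorems 3.11 and 3.13 there. It removes three of their hypotheses: the lower bound on $\xi$, the backward shift condition 3.10\,(2), and the uniform continuity condition 3.12.

(ii) The set of portfolios in the definition of $\pi(\xi)$ does not depend on $\bmu$. So $\pp$ is an infimum of maps $\bmu\mapsto\bmu(\bl)$, and it is upper semicontinuous for the Wasserstein distance of order $1$. This recovers the stability result of \cite{GTT}.
\end{Remark}

\subsection{Infinitely-many marginal constraints}

The same proof applies, with no time change, when no maturity before $1$ is isolated from the right. This includes $\T=[0,1]$.

\begin{Theorem}\label{th:infinite}
Suppose that every $t\in\T\setminus\{1\}$ is the limit of a strictly decreasing sequence in $\T$. Let $\xi$ be bounded from above, with $\limsup_n\xi(\om^n)\le\xi(\om)$ whenever $\om^n\so\om$. Then both conclusions of Theorem \ref{th:finite} hold, and $\pp(\bmu)$ is attained if it is finite.
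\end{Theorem}

Theorem 3.16 of \cite{GTT} assumes the dualities along a sequence of finite subsets of $\T$ and passes to the limit. Theorem \ref{th:infinite} needs no such assumption, but it restricts $\T$. Some restriction is necessary: the next example shows that part (i) of that statement can fail when $\T$ has a point isolated from the right.

\begin{Example}
Let $d=1$, $\T=\{0\}\cup[\frac12,1]$ and $\mu_t=\frac12(\delta_{-t}+\delta_t)$. For $n\ge3$, put
\[
g_n(t):=\tfrac12\ind_{[\frac1n,\frac12+\frac1n)}(t)+t\,\ind_{[\frac12+\frac1n,1]}(t),
\qquad g_\infty(t):=t\vee\tfrac12 .
\]
Let $\xi$ be the indicator of $C:=\{\om:|\om|=g_n\text{ for some }3\le n\le\infty\}$. An $S$-convergent sequence has a subsequence that converges pointwise outside a countable subset of $[0,1)$, see \cite[Section 2]{Jak}. Since $g_n\to g_\infty$ on $(0,1]$, right-continuity shows that $C$ is $S$-closed. So $\xi$ is upper semicontinuous.

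Take a fair sign $\theta$ and an independent Poisson process $\Pi$ of rate $1$. Set $M_0:=0$ and $M_r:=\theta r(-1)^{\Pi(\frac12\log 2r)}$ for $r\in[\frac12,1]$. As $\E[(-1)^{\Pi(s)}]=e^{-2s}$, the process $(M_r)_{r\in\T}$ is a martingale with marginals $\bmu$. Extending it by $0$ on $(0,\frac12)$ gives an element of $\Mc(\bmu)$. Under any $\Pb\in\Mc(\bmu)$, almost surely $|X_t|=t$ for all rational $t\in\T$, which rules out every $g_n$, $3\le n\le\infty$. Hence $\pp(\bmu)=0$.

Now let $I\subset\T$ be finite. For large $n$ we have $g_n(t)=t$ on $I$. The martingale $(M_{g_n(t)})_{0\le t\le1}$ then has marginals $\mu_t$ for $t\in I$, and its paths lie in $C$. So $\pp=\dd_1=1$ for every finite set of maturities. Each $\bl$ involves only finitely many maturities, and therefore $\dd_1(\bmu)=1>\pp(\bmu)$.
\end{Example}

\section{Proof of the dualities}

By Lemma \ref{lem:weak}, we only have to prove $\pi(\xi)\le\pp(\bmu)$, and we may assume that $\pi(\xi)>-\infty$. The set $\T$ is arbitrary until Section \ref{sec:end}.

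\subsection{Oscillations of paths}

For $\delta>0$, let $N_\delta(\om)$ be the least $K$ such that $\|\om-v\|\le\delta$ for some step path $v\in\Om$ with at most $K$ jumps. It is finite for every c\`adl\`ag $\om$, and it is non-increasing in $\delta$. We call a sequence $(\om^n)$ \textit{tame} if
\[
\sup_n\|\om^n\|<\infty\qquad\text{and}\qquad\sup_nN_{1/j}(\om^n)<\infty\quad\text{for every integer }j\ge1 .
\]

\begin{Lemma}\label{lem:select}
Let $D\subseteq[0,1]$ be dense with $1\in D$. Let $(\om^n)$ be tame, with $\om^n_q\to y_q$ for all $q\in D$. Then
\[
z_t:=\lim_{q\in D,\ q>t,\ q\to t}y_q\quad(t<1),\qquad z_1:=y_1
\]
defines a path $z\in\Om$. Along a subsequence, $\om^n\so z$ and $\om^n_t\to z_t$ for all but countably many $t$.
\end{Lemma}

\begin{proof}
For each $j$, choose step paths
\[
v^{n,j}=\sum_{k=0}^{K_j}a^{n,j}_k\ind_{[s^{n,j}_k,1]}\qquad\text{with}\qquad\|\om^n-v^{n,j}\|\le1/j ,
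\]
where $K_j$ does not depend on $n$. The coefficients are the initial value and the jumps, completed by zeros, so they are bounded in $n$. Along a diagonal subsequence, $a^{n,j}_k\to a^j_k$ and $s^{n,j}_k\to s^j_k$ for all $j,k$. Put $v^j:=\sum_ka^j_k\ind_{[s^j_k,1]}$. Then $dv^{n,j}=\sum_ka_k^{n,j}\delta_{s^{n,j}_k}$ converges weakly to $dv^j$, and $v^{n,j}_t\to v^j_t$ for $t$ outside the finite set $E_j:=\{s^j_0,\dots,s^j_{K_j}\}\setminus\{1\}$.

It follows that $|y_q-v^j_q|\le1/j$ for $q\in D\setminus E_j$. Hence all cluster values of $y_q$, as $q$ decreases to $t$, lie within $1/j$ of $v^j_t$. Since $j$ is arbitrary, $z$ is well defined and $\|z-v^j\|\le1/j$. So $z$ is c\`adl\`ag, and the paths $v^{n,j},v^j$ satisfy Definition \ref{def:S} for every $\delta\ge1/j$. Finally, for $t\notin\bigcup_jE_j$, we have $\limsup_n|\om^n_t-z_t|\le2/j$ for all $j$.
\end{proof}

The next lemma shows that large or strongly oscillating paths are cheap to hedge. Its first estimate is a pathwise maximal inequality, as in Brown, Hobson \& Rogers \cite{BHR}. Let $\varphi(x):=\sqrt{1+|x|^2}$.

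\begin{Lemma}\label{lem:hedge}
For $R\ge\delta>0$ there is $c>0$ such that, for all integers $K\ge1$,
\[
\pi\big(\ind_{\{\|X\|>R\}}\big)\le\frac{\mu_1(\varphi)}{R}
\qquad\text{and}\qquad
\pi\big(\ind_{\{\|X\|\le R,\ N_\delta>K\}}\big)\le\frac{\mu_1(\varphi)}{cK}.
\]
\end{Lemma}

\begin{proof}
By strict convexity, $B(x,y):=\varphi(y)-\varphi(x)-\nabla\varphi(x)\cdot(y-x)$ is positive for $x\ne y$. Let $c>0$ be its minimum on the compact set $\{|x|\le R,\ |y|\le R,\ |x-y|\ge\delta\}$. Given $\F^+$-stopping times $\sigma_0\le\dots\le\sigma_{K+1}=1$, the strategy $H:=-\sum_{k=0}^K\nabla\varphi(X_{\sigma_k})\ind_{(\sigma_k,\sigma_{k+1}]}$ is elementary, because $|\nabla\varphi|\le1$. A telescoping sum gives, on all of $\Om$,
\begin{equation}\label{eq:identity}
\varphi(X_1)+(H\cdot X)_1=\varphi(X_{\sigma_0})+\sum_{k=0}^KB(X_{\sigma_k},X_{\sigma_{k+1}}).
\end{equation}
The left side is a portfolio of cost $\mu_1(\varphi)$, and every term on the right is non-negative.

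For the first estimate, use \eqref{eq:identity} with $K=0$ and $\sigma_0:=1\wedge\inf\{t:|X_t|>R\}$. By right-continuity, $\varphi(X_{\sigma_0})\ge R$ on $\{\|X\|>R\}$.

For the second, take $\sigma_0:=0$ and
\[
\sigma_{k+1}:=1\wedge\inf\{t>\sigma_k:|X_t-X_{\sigma_k}|>\delta\}\qquad\text{for }k<K.
\]
If $\sigma_K=1$, the step path equal to $X_{\sigma_k}$ on each $[\sigma_k,\sigma_{k+1})$ and to $X_1$ at time $1$ shows that $N_\delta\le K$. So on $\{N_\delta>K\}$ we have $\sigma_K<1$, and right-continuity gives $|X_{\sigma_{k+1}}-X_{\sigma_k}|\ge\delta$ for all $k<K$. If moreover $\|X\|\le R$, the right side of \eqref{eq:identity} is at least $cK$.
\end{proof}

\subsection{A pricing measure}

Give $\Om$ the discrete topology and let $\beta\Om$ be its Stone--\v Cech compactification, see \cite[Chapter 6]{GJ}. This is a compact Hausdorff space in which $\Om$ is dense, and \emph{every} function $F:\Om\to\R$ has a unique continuous extension $\widehat F:\beta\Om\to[-\infty,+\infty]$. The map $F\mapsto\widehat F$ identifies the bounded functions on $\Om$ with $C(\beta\Om)$, as ordered vector spaces.

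Given $u\in\beta\Om$ and countably many functions $F_1,F_2,\dots$, there are paths $\om^n\in\Om$ with
\begin{equation}\label{eq:seq}
F_k(\om^n)\longrightarrow\widehat F_k(u)\qquad\text{for all }k .
\end{equation}
Indeed, fix a metric for $[-\infty,+\infty]$ and choose $\om^n$ in the neighbourhood of $u$ where $\widehat F_1,\dots,\widehat F_n$ are within $1/n$ of their values at $u$. By \eqref{eq:seq}, extension commutes with truncation. Likewise, for continuous $g$, the extension of $g(F_1,\dots,F_r)$ equals $g(\widehat F_1,\dots,\widehat F_r)$ wherever $\widehat F_1,\dots,\widehat F_r$ are finite.

\begin{Lemma}\label{lem:HB}
There is a Borel probability measure $\Q$ on $\beta\Om$ such that $\E^{\Q}[\widehat\xi\,]\ge\pi(\xi)$ and
\begin{equation}\label{eq:dom}
\E^{\Q}[\widehat F]\le\pi(F)\qquad\text{for every $F:\Om\to\R$ bounded from below.}
\end{equation}
\end{Lemma}

\begin{proof}
By homogeneity, $\pi(0)\in\{0,-\infty\}$. Since $-\infty<\pi(\xi)\le\sup\xi+\pi(0)$, we have $\pi(0)=0$. For bounded $F$, put
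\[
p(F):=\inf_{a\ge0}\big\{\pi(F+a\xi)-a\pi(\xi)\big\}.
\]
Then $\inf F\le p(F)\le\pi(F)\le\sup F$, and $p$ is sublinear. By the Hahn--Banach theorem, there is a linear functional $L\le p$ on the bounded functions. As $L(F)\le\sup F$ for all $F$, it is positive and $L(1)=1$. The Riesz representation theorem gives a probability $\Q$ with $L(F)=\E^{\Q}[\widehat F]$.

If $F$ is bounded from below, then $L(F\wedge n)\le\pi(F)$. For $\xi_n:=\xi\vee(-n)$, the choice $a=1$ gives $L(-\xi_n)\le\pi(\xi-\xi_n)-\pi(\xi)\le-\pi(\xi)$. Both claims follow by monotone convergence.
\end{proof}

Consider the Borel set
\[
\Gamma:=\big\{u\in\beta\Om:\ \widehat{\|X\|}(u)<\infty\ \text{ and }\ \widehat{N_{1/j}}(u)<\infty\text{ for all }j\ge1\big\}.
\]
On $\Gamma$, the coordinatewise extension $Y_t:=\widehat{X_t}$ takes values in $\R^d$.

\begin{Lemma}\label{lem:mart}
We have $\Q[\Gamma]=1$. Under $\Q$, the process $(Y_t)_{0\le t\le1}$ is a martingale in its own filtration $(\Gc_t)$, and $Y_t$ has law $\mu_t$ for all $t\in\T$.
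\end{Lemma}

\begin{proof}
By \eqref{eq:seq}, the extension of $\ind_{\{\|X\|>R\}}$ equals $1$ on $\{\widehat{\|X\|}=\infty\}$, for every $R$. Similarly, the extension of $\ind_{\{\|X\|\le R,\,N_\delta>K\}}$ equals $1$ on $\{\widehat{\|X\|}<R,\ \widehat{N_\delta}=\infty\}$, for every $K$. Both sets are therefore null, by \eqref{eq:dom} and Lemma \ref{lem:hedge}. Taking the union over integers $R\ge1$ and over $\delta=1/j$ gives $\Q[\Gamma]=1$.

For $t\in\T$ and $\lambda$ bounded and continuous, apply \eqref{eq:dom} to $\pm\lambda(X_t)$. This yields $\E^{\Q}[\lambda(Y_t)]=\mu_t(\lambda)$, so $Y_t$ has law $\mu_t$.

Now fix $s_1<\dots<s_r=s$ in $[0,1]$ and a continuous, compactly supported $h:(\R^d)^r\to\R^d$ with $|h|\le1$. The function
\[
F:=|X_1|+h(X_{s_1},\dots,X_{s_r})\cdot(X_1-X_s)
\]
is bounded from below, because $|X_1|+h\cdot X_1\ge0$ and $h\cdot X_s$ is bounded. It is the value of an elementary portfolio of cost $\mu_1(|\cdot|)=\E^{\Q}|Y_1|$. Writing $U:=(Y_{s_1},\dots,Y_{s_r})$ and applying \eqref{eq:dom} with $h$ and with $-h$, we get
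\[
\E^{\Q}\big[h(U)\cdot(Y_1-Y_s)\big]=0 .
\]
Thus $\E^{\Q}[Y_1|U]-Y_s$ is a function of $U$ which is locally integrable for the law of $U$ and orthogonal to all such $h$. It therefore vanishes almost surely. A monotone class argument gives $Y_s=\E^{\Q}[Y_1|\Gc_s]$.
\end{proof}

The paths of $Y$ need not be right-continuous. We regularize them, allowing for a time change.

\begin{Proposition}\label{prop:Z}
Let $f$ be a continuous non-decreasing map of $[0,1]$ onto itself, and let $D\subset[0,1]$ be countable and dense with $1\in D$. On $\Gamma$, the formulas
\[
Z_t:=\lim_{q\in D,\ q>t,\ q\to t}Y_{f(q)}\quad(t<1),\qquad Z_1:=Y_1
\]
define a c\`adl\`ag process whose law under $\Q$ belongs to $\Mc$. Moreover, for every $u\in\Gamma$ there is a uniformly bounded sequence $(\om^n)$ in $\Om$ such that:

\noindent{\rm(i)} $\xi(\om^n)\to\widehat\xi(u)$, and $\om^n_{f(q)}\to Y_{f(q)}(u)$ for all $q\in D$;

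\noindent{\rm(ii)} $\om^n\circ f\so Z(u)$, and $\om^n_{f(t)}\to Z_t(u)$ for all but countably many $t$.
\end{Proposition}

\begin{proof}
Fix $u\in\Gamma$. Apply \eqref{eq:seq} to $\xi$, to $\|X\|$, to all $N_{1/j}$, and to the coordinates of $X_{f(q)}$, $q\in D$. The resulting sequence satisfies (i). It is tame, because a real sequence with a finite limit is bounded. Composing a step path with $f$ does not increase its number of jumps, so $(\om^n\circ f)$ is tame as well. Lemma \ref{lem:select} shows that $Z(u)$ is a well-defined c\`adl\`ag path and gives (ii) along a subsequence.

Each $Z_t$ is Borel, as a pointwise limit of Borel functions. By Lemma \ref{lem:mart} and the backward martingale convergence theorem, $Z_t=\E^{\Q}\big[Y_1\,\big|\,\bigcap_{q>t}\Gc_{f(q)}\big]$ for $t<1$. These $\sigma$-fields increase with $t$, so $Z$ is a martingale.
\end{proof}

\subsection{Proof of Theorems \ref{th:finite} and \ref{th:infinite}}\label{sec:end}

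\begin{proof}[Proof of Theorem \ref{th:finite}]
Apply Proposition \ref{prop:Z} with $f=f_\eps$ and with $D$ the set of rationals in $[0,1]$. Since $f_\eps=t_i$ on $[t_i,t_i+\eps]$ for $i<m$, we have $Z_{t_i}=Y_{t_i}$ for all $i$. So the law of $Z$ belongs to $\Mc(\bmu)$.

Fix $u\in\Gamma$, take the corresponding sequence $(\om^n)$, and put $w^n:=\om^n\circ f_\eps$. Each $t_i$ lies in $f_\eps(D)$, so (i) gives $w^n_{t_i}=\om^n_{t_i}\to Z_{t_i}(u)$. With (ii), Assumption \ref{ass:usc} and bounded convergence, this yields
\[
\limsup_n\xi(w^n)\le\xi(Z(u))\qquad\text{and}\qquad W(w^n)\longrightarrow W(Z(u)).
\]
The map $f_\eps$ fixes $\T$ and has slope at most $2$, so a change of variables gives $W(\om^n)\le2W(w^n)$. By Assumption \ref{ass:shift}, $\xi(\om^n)\le\xi(w^n)+2\alpha(\eps)W(w^n)$. Letting $n\to\infty$, we obtain
\[
\widehat\xi\le\xi(Z)+2\alpha(\eps)W(Z)\qquad\text{on }\Gamma .
\]
Now integrate, using Lemma \ref{lem:HB} and $\E^{\Q}|Z_t|\le\mu_1(|\cdot|)$:
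\[
\pi(\xi)\le\E^{\Q}[\widehat\xi\,]\le\pp(\bmu)+2\alpha(\eps)\big(1+(m+2)\mu_1(|\cdot|)\big).
\]
Letting $\eps\to0$ gives $\pi(\xi)\le\pp(\bmu)$, and Lemma \ref{lem:weak} yields both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:infinite}]
Apply Proposition \ref{prop:Z} with $f$ the identity and with $D$ containing a dense subset of $\T$. Every $t\in\T\setminus\{1\}$ is the limit of a strictly decreasing sequence $(q_n)$ in $D\cap\T$. Hence $Z_t=\lim_nY_{q_n}$ has law $\lim_n\mu_{q_n}=\mu_t$. Since also $Z_1=Y_1$, the law of $Z$ belongs to $\Mc(\bmu)$. By (i), (ii) and semicontinuity, $\widehat\xi\le\xi(Z)$ on $\Gamma$. Therefore
\[
\pi(\xi)\le\E^{\Q}[\widehat\xi\,]\le\E^{\Q}[\xi(Z)]\le\pp(\bmu).
\]
By Lemma \ref{lem:weak}, the dualities hold and the law of $Z$ is optimal.
\end{proof}

\end{document}
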